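\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}

\title{The Minimal Obstructions of All Generic Circular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a real number $r>2$, the generic circular graph $\C_r$ is formed by a countable dense set of points in general position on a circle of length $r$, two points being adjacent when their distance exceeds $1$. Bodirsky and Guzm\'an-Pro found the four minimal graphs that do not embed into $\C_3$, and asked for the corresponding list for larger integers. We determine the list for every real $r>2$. For an integer $k\ge5$ it has exactly $2k-2$ members, while below $3$ it involves families of forests that grow exponentially in $1/(r-2)$.

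As an application, we characterize the graphs with circular chromatic number less than $r$ in the manner of Brandt. We also show that each of the following holds if and only if $r$ is rational: the list is finite, $\C_r$ is $\omega$-categorical, and the theory of $\C_r$ is finitely axiomatizable.
\end{abstract}

\section{Introduction}

The \emph{circular chromatic number} $\chi_c(G)$ is the infimum of the numbers $r$ such that the vertices of $G$ can be placed on a circle of length $r$ with adjacent vertices at distance at least $1$. Brandt~\cite{Brandt} proved that $\chi_c(G)<3$ precisely when $G$ lies in a maximal triangle-free graph that has no subgraph isomorphic to the Petersen graph minus a vertex. Zhu~\cite{Zhu} remarked that it is unclear how to extend this to larger integers. Bodirsky and Guzm\'an-Pro~\cite{BG} explained Brandt's theorem through a hereditary class, whose definition makes sense for every real $r>2$.

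Call a finite graph \emph{$r$-circular} if its vertices can be represented by distinct points of $\R/r\Z$ so that adjacent vertices are at distance greater than $1$ and non-adjacent vertices are at distance less than $1$. Let $\C_r$ be the graph on a countable dense subset of $\R/r\Z$, no two points of which differ by an integer, in which points at distance greater than $1$ are adjacent. Representations survive small perturbations, so a finite graph is $r$-circular if and only if it embeds into $\C_r$. For an integer $k$, the $k$-circular graphs are the \emph{circular $K_k$-free graphs} of~\cite{BG}.\footnote{Distance exactly $1$ is excluded, as it is in the graph $\C_3$ of~\cite{BG}. Theorem~\ref{thm:BG} needs this convention: six equally spaced points would otherwise represent $3K_2$.}

\begin{theorem}[\cite{BG}]\label{thm:BG}
The minimal obstructions of $3$-circular graphs are $K_3$, $K_1+2K_2$, $K_1+C_5$, and $C_6$.
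\end{theorem}

The problem that closes Section~5 of~\cite{BG} asks for the minimal obstructions of $k$-circular graphs for the other integers $k$. To our knowledge, the list has not been determined for any $r\neq3$.

The complement of an $r$-circular graph is a unit circular-arc graph with a model on a circle of prescribed length. When the length is left free, the obstructions were found by Tucker~\cite{Tucker}, and for Helly models by Lin, Soulignac, and Szwarcfiter~\cite{LSS}. When the cyclic order of the end points is given, Soulignac~\cite{Soulignac} characterized the feasible lengths, extending a method of Pirlot~\cite{Pirlot}. A graph, however, may have many such orders, and they allow different lengths. This is the main difficulty for $r<3$.

\medskip
\textbf{Contributions.} We determine the minimal obstructions of $r$-circular graphs for every real $r>2$ (Theorem~\ref{thm:main}). They form the set $\F_r$ of Table~\ref{tab}, in which
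\[
s=\frac{r}{r-2}
\]
and the graphs are named as in Section~\ref{sec:prelim}. For an integer $k\ge5$ the list reads
\[
K_k,\quad K_1+K_3,\quad \text{net},\quad \text{tent},\quad \overline{C_\ell}\ \ (4\le\ell\le k),\quad \overline{K_1+C_\ell}\ \ (k<\ell\le 2k-3),
\]
and for $k=4$ one adds $K_1+C_5$. This solves the problem from~\cite{BG}. Our proof does not use Theorem~\ref{thm:BG}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{clll}
\hline
 & graph & parameters & belongs to $\F_r$ when\\
\hline
(a) & $K_{p,q}$ & $p,q$ coprime, $p>2q$ & $(p/q)^-<r\le p/q$\\
(b) & $K_{p,q+1}$ & $p,q$ coprime, $p\ge 2q+3$ & $p/q\le r<(p/q)^+$\\
(c) & $eK_2$ & $e\ge2$ even & $e-1<s\le e$\\
(d) & $K_1+eK_2$ & $e\ge2$ even & $e<s\le e+1$\\
(e) & any critical forest $\ne eK_2$ & of even weight $e$ & $e-1<s\le e+1$\\
(f) & $C_\ell\circ K_1$ & $\ell\ge3$ odd & $\ell-2<s<\ell$\\
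(g) & $C_\ell$ & $\ell\ge6$ even & $\lfloor(\ell+1)/3\rfloor<s$\\
(h) & $K_1+C_\ell$ & $\ell\ge3$ odd & $\max\{\ell/3,\,2\lfloor\ell/6\rfloor+1\}<s<\ell$\\
(i) & $\overline{K_1+C_\ell}$ & $\ell\ge4$ & $\lfloor\ell/2\rfloor+1<r<\ell$\\
(j) & tent & & $r>3$\\
(k) & $Y_1,Y_2,Y_3$ & & $r<3$\\
\hline
\end{tabular}
\caption{The set $\F_r$ of minimal obstructions of $r$-circular graphs.}\label{tab}
\end{table}

We then extend the other structural results of~\cite{BG}. The inequality $\chi_c(G)<r$ holds if and only if $G$ has an $\F_r$-free spanning supergraph (Corollary~\ref{cor:brandt}). For rational $r$, one first-order sentence determines $\C_r$ among countable graphs, and every countable $\F_r$-free graph embeds into $\C_r$. For irrational $r$, the set $\F_r$ is infinite and $\C_r$ is neither $\omega$-categorical nor finitely axiomatizable (Theorem~\ref{thm:ax}).

\section{Preliminaries}\label{sec:prelim}

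\subsection{Graphs}

Graphs are simple, and finite unless stated otherwise. We say that $G$ \emph{contains} $H$ if $H$ is isomorphic to an induced subgraph of $G$. A \emph{minimal obstruction} is a graph that is not $r$-circular although all its proper induced subgraphs are. We write $+$ for disjoint union and $P_n$ for the path on $n$ vertices. The \emph{corona} $C_\ell\circ K_1$ is the cycle $C_\ell$ with a leaf attached to each vertex. The \emph{net} is $C_3\circ K_1$, and the \emph{tent} is its complement.

For positive integers $p\ge2q$, not necessarily coprime, the \emph{circular clique} $K_{p,q}$ has vertices $0,\dots,p-1$ and edges $ij$ for $q\le|i-j|\le p-q$. For coprime $p>2q$, let $(p/q)^-$ and $(p/q)^+$ be the nearest fractions below and above $p/q$ among those with a positive numerator less than $p$. We put $(p/1)^+=\infty$.

Let $m\ge0$ and $X\subseteq\{1,\dots,m-1\}$. The \emph{folded path} $T(m,X)$ is the tree obtained from the path
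\[
a_0,\ c_0^+,\ c_1^-,\ a_1,\ c_1^+,\ c_2^-,\ a_2,\ \dots,\ c_{m-1}^+,\ c_m^-,\ a_m
\]
by identifying $c_i^-$ and $c_i^+$ to a single vertex $c_i$ for each $i\in X$; see Figure~\ref{fig}. In particular, $T(0,\varnothing)=K_1$. The \emph{weight} of $T(m,X)$ is $m$, and the weight of $K_2$ is $1$. A \emph{folded forest} is a disjoint union of folded paths and copies of $K_2$, and its weight is the sum of their weights. The path $T(m,X)$ is \emph{critical} if $m\ge3$ and $1,m-1\in X$. A \emph{critical forest} is a folded forest all of whose folded paths are critical.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65, every node/.style={circle,draw,inner sep=1.8pt,fill=white}]
\draw[thick] (0,0)--(5,0) (2,0)--(2,1) (3,0)--(3,1);
\foreach \x in {1,2,3,4} \node at (\x,0) {};
\foreach \x/\y in {0/0,2/1,3/1,5/0} \node[fill=black] at (\x,\y) {};
\draw[thick] (8,0)--(16,0) (10,0)--(10,1) (14,0)--(14,1);
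\foreach \x in {9,10,11,13,14,15} \node at (\x,0) {};
\foreach \x/\y in {8/0,10/1,12/0,14/1,16/0} \node[fill=black] at (\x,\y) {};
\end{tikzpicture}
\caption{The critical folded paths $T(3,\{1,2\})$ and $T(4,\{1,3\})$. The vertices $a_i$ are filled.}\label{fig}
\end{figure}

\subsection{Proper circular-arc graphs}

A \emph{proper circular-arc graph} is the intersection graph of a family of arcs of a circle, none containing another. Let $Y_1$ be $K_{1,3}$ with each edge subdivided once, and let $Y_2$ be $C_4$ with a leaf attached to three of its vertices. Take two $4$-cycles that share one edge $uv$ and add a seventh vertex. We obtain $Y_3$ by joining it to $u$ only, and $Y_4$ by joining it to $u$ and $v$.

\begin{theorem}[Tucker~\cite{Tucker}]\label{thm:tucker}
The minimal graphs whose complement is not a proper circular-arc graph are $C_\ell$ for even $\ell\ge6$, $K_1+C_\ell$ for odd $\ell\ge3$, $\overline{K_1+C_\ell}$ for $\ell\ge4$, the tent, $\overline{K_1+\mathrm{tent}}$, and $Y_1,Y_2,Y_3,Y_4$. Moreover, every proper circular-arc graph has a proper model in which no two arcs cover the circle.
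\end{theorem}

None of the graphs in this list is $r$-circular, since unit arcs centred at the points of a representation form a proper model of the complement.

\section{$r$-circular graphs}

In this section $r>2$ is fixed and $s=r/(r-2)>1$. Note that $s$ decreases as $r$ increases, and that $r=p/q$ corresponds to $s=p/(p-2q)$.

\subsection{Round orders}

A \emph{round order} of a graph $G$ on $n$ vertices is an enumeration $(v_i)_{i\in\Z}$ of $V(G)$ with period $n$, together with a non-decreasing map $F\colon\Z\to\Z$ such that
\[
F(i+n)=F(i)+n,\qquad i\le F(i),\qquad F(F(i))<i+n,
\]
and such that for $i<j<i+n$,
\[
v_iv_j\in E(G)\iff F(i)<j\ \text{ and }\ F(j)<i+n.
\]
If $\overline G$ is a proper circular-arc graph, then $G$ has a round order: take a model as in Theorem~\ref{thm:tucker}, number the arcs clockwise, and let $F(i)$ be the last arc that starts in arc $i$.

A \emph{realization} of a round order is a strictly increasing real sequence $(x_i)_{i\in\Z}$ with
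\[
x_{i+n}=x_i+r\qquad\text{and}\qquad x_{F(i)}<x_i+1<x_{F(i)+1}.
\]
Numbering the points of a representation clockwise shows that $G$ is $r$-circular if and only if some round order of $G$ has a realization.

For $f=F$ or $f=F+1$, the \emph{rotation number} is $\rho(f)=\lim_{k\to\infty}f^k(i)/(kn)$.

\begin{lemma}\label{lem:orbit}
The limit exists and does not depend on $i$. Write $\rho(f)=q/p$ in lowest terms. Then $p\le n$, and there are integers $\dots<o_0<o_1<\cdots$ with $o_{j+p}=o_j+n$ and $f(o_j)=o_{j+q}$. Moreover:
\begin{itemize}
\item If $f=F$, then $p>2q$; and if $p\ge2q+2$, then $G$ contains $K_{p,q+1}$.
\item If $f=F+1$ and $p\ge2q$, then $G$ contains $K_{p,q}$.
\end{itemize}
\end{lemma}
\begin{proof}
The map induced by $f$ on $\Z/n\Z$ has a cycle, say of length $p$. Let $\{o_j\}$ be its preimage in $\Z$. On this set $f$ is an increasing bijection, hence a shift of the index by some $q$. As we have a single cycle, $p$ and $q$ are coprime. The limit equals $q/p$ for $i=o_j$, and by monotonicity for all $i$. For $f=F$, the inequality $F(F(i))<i+n$ gives $2q<p$. The two circular cliques are induced by the vertices $v_{o_j}$.
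\end{proof}

The next lemma is Tucker's criterion~\cite{Tucker} for a fixed circumference; compare~\cite{Pirlot,Soulignac}. We include a short proof.

\begin{lemma}\label{lem:real}
A round order has a realization if and only if $\rho(F)<1/r<\rho(F+1)$.
\end{lemma}
\begin{proof}
For necessity, add up the inequalities of a realization along $p$ steps of the orbits in Lemma~\ref{lem:orbit}.

For sufficiency, form a digraph on $\Z$ with an arc $i\to j$ of weight $0$ if $i<j$, of weight $1$ if $F(i)<j$, and of weight $-1$ if $i\le F(j)$. A realization is a sequence with $x_{i+n}=x_i+r$ such that $x_j-x_i$ exceeds the weight of every arc $i\to j$. It suffices to impose this for the arcs $i\to i+1$, $i\to F(i)+1$, and $F(i)\to i$, which gives a finite system of strict difference inequalities in $x_1,\dots,x_n$. Such a system is solvable unless a cyclic sum of its inequalities is contradictory. So if there is no realization, there is a non-empty walk from some $i$ to some $i+bn$ of weight at least $br$.

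Choose such a walk with the least number $a$ of arcs. Since $F$ is non-decreasing, two consecutive arcs of different weights can be replaced by one arc whose weight is their sum. For instance, $F(i)<j\le F(k)$ and $i\le F(j)<k$ both imply $i<k$. Hence all arcs have the same weight. Weight $0$ is impossible, as it forces $b\ge1$. Weight $1$ gives $(F+1)^a(i)\le i+bn$ and $a\ge br$, so $\rho(F+1)\le b/a\le1/r$. Weight $-1$ gives $F^a(i)\ge i-bn$ and $-a\ge br$, so $\rho(F)\ge-b/a\ge1/r$.
\end{proof}

\begin{lemma}\label{lem:clique}
The graph $K_{p,q}$ is $r$-circular if and only if $(q-1)/p<1/r<q/p$. In particular, $eK_2$ is $r$-circular if and only if $s>e$, and an odd cycle $C_\ell$ is $r$-circular if and only if $\ell/3<s<\ell$.
\end{lemma}
\begin{proof}
The natural enumeration of $K_{p,q}$ is a round order with $F(i)=i+q-1$. By Lemma~\ref{lem:real}, it suffices to show that every round order has this map $F$. Let $L(i)=\min\{j: F(j)\ge i\}$. The vertices not adjacent to $v_i$, including $v_i$, are $v_{L(i)},\dots,v_{F(i)}$, and these are distinct. Hence $F(i)-L(i)=2q-2$. No two vertices of $K_{p,q}$ have the same neighbourhood, so $F$ is injective. Therefore $F(i)=i+c$ and $L(i)=i-c$ for a constant $c$, and $c=q-1$. Finally, $eK_2=K_{2e,e}$ and $C_\ell\cong K_{\ell,(\ell-1)/2}$.
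\end{proof}

\subsection{Strips}

When $\rho(F)=q/(2q+1)$, the orbit in Lemma~\ref{lem:orbit} is an independent set, which is no obstruction. To handle this case we draw $G$ on a M\"obius band and pass to its universal cover. A similar picture is used for almost bipartite permutation graphs in~\cite{BDKNO}.

A \emph{strip} is a poset $P$ partitioned into two chains, called \emph{side $0$} and \emph{side $1$}; side numbers are read modulo $2$. Let $\Gamma(P)$ be its incomparability graph, which is bipartite. The neighbours of an element form an interval of the opposite side. An element comparable with two incomparable elements is above both or below both. Consequently, the components of $\Gamma(P)$ are linearly ordered, with $B<B'$ meaning that every element of $B$ is below every element of $B'$. We call them the components of $P$.

A \emph{zigzag} is a chain, listed in increasing order, whose elements alternate between the sides. It is \emph{tight} if each element is the largest one on its side that lies below the next.

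A strip is \emph{periodic} if both sides are isomorphic to $\Z$ and it is equipped with an automorphism $\gamma$ that exchanges the sides and satisfies $u<\gamma u$ for all $u$. Its \emph{quotient} is the finite graph on the orbits of $\gamma$ in which two orbits are adjacent if they contain incomparable elements. The neighbours of $u$ lie strictly between $\gamma^{-1}u$ and $\gamma u$, so the projection of $\Gamma(P)$ onto the quotient is a covering map.

\begin{lemma}\label{lem:dict}
Every round order of $G$ defines a periodic strip $P$ with quotient $G$, and every periodic strip arises in this way. Moreover:
\begin{enumerate}
\item A realization gives a map $y\colon P\to\R$ with $y(\gamma u)=y(u)+s$ such that, for $u,u'$ on different sides, $y(u')-y(u)>1$ if $u<u'$, and $|y(u')-y(u)|<1$ if $u,u'$ are incomparable.
\item If $\rho(F)=q/p$ with $p=2q+1$, then $P$ has a tight zigzag $(a_i)_{i\in\Z}$ with $\gamma a_i=a_{i+p}$.
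\end{enumerate}
\end{lemma}
\begin{proof}
Let $P=\Z\times\{0,1\}$, with the natural order on each side, and set
\[
(i,0)<(j,1)\iff i\le F(j),\qquad (j,1)<(i,0)\iff j+n\le F(i).
\]
The map given by $\gamma(i,0)=(i,1)$ and $\gamma(i,1)=(i+n,0)$ preserves this relation. If $(i,0)<(j,1)<(k,0)$, then $F(i)\le F(F(j))<j+n\le F(k)$, so $i<k$. The other cases of transitivity follow from $\gamma$ and the monotonicity of $F$. The elements $(i,0)$ and $(j,1)$ are incomparable exactly when $j<i<j+n$ and $v_iv_j\in E(G)$, so the quotient is $G$.

Conversely, given a periodic strip, identify side $0$ with $\Z\times\{0\}$ and write $(i,1)$ for $\gamma(i,0)$. Then $\gamma^2$ is a shift by some $n$. Let $F(j)$ be the largest $i$ with $(i,0)<(j,1)$. This is a round order of the quotient, since $(F(F(i)),0)<\gamma(F(i),0)<\gamma(i,1)=(i+n,0)$, and it defines the given strip.

For the first item, put $y(i,\varepsilon)=(2x_i+\varepsilon r)/(r-2)$. For the second, Lemma~\ref{lem:orbit} gives the tight zigzag $\dots<(o_{j+q},0)<(o_j,1)<(o_{j+q+1},0)<(o_{j+1},1)<\cdots$, which consists of $p$ orbits of $\gamma$.
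\end{proof}

\begin{lemma}\label{lem:comp}
Let $P$ be a periodic strip with quotient $G$. If $G$ is not bipartite, then $\Gamma(P)$ and $G$ are connected. If $G$ is bipartite and $B$ is a component of $P$, then the components $B'$ with $B\le B'<\gamma B$ form a finite strip $Q$ such that $\Gamma(Q)$ projects isomorphically onto $G$.
\end{lemma}
\begin{proof}
The map $\gamma$ preserves the order of the components, and its orbits are unbounded in both directions. If $\gamma B=B$ for some component $B$, then $B=P$. A path from $u$ to $\gamma u$ then projects to an odd closed walk in $G$. Otherwise $B<\gamma B$ for all $B$. In this case $Q$ meets each orbit once and has no edges to its translates, so $\Gamma(Q)\cong G$ and $G$ is bipartite.
\end{proof}

\subsection{Zigzag lemmas}

We show that folded paths force zigzags, and that zigzags in connected strips produce folded paths.

\begin{lemma}\label{lem:rigid}
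If $T(m,X)$ is an induced subgraph of $\Gamma(P)$, then $a_0,\dots,a_m$ or its reverse is a zigzag.
\end{lemma}
\begin{proof}
The vertices $a_i$ and $a_{i+1}$ are at distance three in the tree, so they are comparable and on different sides. Suppose the sequence is not monotone. Up to reversing the order and the path, $a_{i-1}<a_{i+1}<a_i$ for some $i$. The vertex $c_i^-$ lies on the side of $a_{i+1}$ and is incomparable with $a_i$, so $a_{i+1}<c_i^-$. Now $c_{i-1}^+$ is adjacent to $a_{i-1}$ and $c_i^-$, hence to $a_{i+1}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bad}
\begin{enumerate}
\item For odd $\ell\ge3$, the corona $C_\ell\circ K_1$ is not $r$-circular.
\item If a folded forest of even weight $e$ has at least one folded path and is $r$-circular, then $s>e+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases, suppose the graph is $r$-circular and take $P$ and $y$ from Lemma~\ref{lem:dict}.

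The cycle of the corona lifts to a two-way infinite path $(d_i)$ with $d_{i+\ell}=\gamma^jd_i$ for some odd $j$. The leaves lift to leaves $a_i$ attached to $d_i$, with $a_{i+\ell}=\gamma^ja_i$. By Lemma~\ref{lem:rigid}, we may assume that $(a_i)$ is a zigzag. Then $js=y(a_\ell)-y(a_0)>\ell$, whereas $js=y(d_\ell)-y(d_0)<\ell$.

For the forest, apply Lemma~\ref{lem:comp} with $B$ a copy of a folded path, say of weight $m$. By Lemma~\ref{lem:rigid}, $B$ has a zigzag with $m+1$ elements; let $u$ be the first. Every other component of $Q$, of weight $m'$ say, has zigzags with $m'$ elements starting on either side. Concatenating, we obtain a zigzag in $Q$ with $e+1$ elements that starts at $u$. As $e$ is even, it can be extended by $\gamma u$. Thus $s=y(\gamma u)-y(u)>e+1$.
\end{proof}

\begin{lemma}\label{lem:layers}
Let $P$ be a finite or periodic strip with $\Gamma(P)$ connected. Let $(a_i)$ be a tight zigzag with at least two elements, and let $D_i$ be the neighbourhood of $a_i$. Then the sets $\{a_i\}\cup D_i$ are pairwise disjoint, and every edge between two of them joins some $D_i$ to $D_{i+1}$. Moreover, $\max D_i$ is adjacent to $\min D_{i+1}$.
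\end{lemma}
\begin{proof}
Each $D_i$ is finite and non-empty. It lies on the side opposite to $a_i$, strictly above $a_{i-1}$ and strictly below $a_{i+1}$ whenever these exist. This gives the first two claims.

Let $u=\max D_i$ and $u'=\min D_{i+1}$. By tightness, $u'$ is the successor of $a_i$ on its side. Suppose that $u$ and $u'$ are comparable. As $u<a_{i+1}$ and $u'\not<a_{i+1}$, we have $u<u'$. Let $A$ consist of the elements up to $u$ on the side of $u$, and the elements up to $a_i$ on the other side. The elements after $u$ on its side are above $a_i$, and the elements after $a_i$ on its side are above $u$. So all of $A$ is below all of $P\setminus A$, contradicting connectivity.
\end{proof}

\begin{lemma}\label{lem:fold}
If a finite strip $P$ has a zigzag with $m+1$ elements and $\Gamma(P)$ is connected, then $\Gamma(P)$ contains a folded path of weight $m$.
\end{lemma}
\begin{proof}
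Assume $m\ge1$. Working down from the top and moving each element as high as possible, we make the zigzag $a_0,\dots,a_m$ tight. By Lemma~\ref{lem:layers}, for each $i<m$ there is an edge $c_i^+c_{i+1}^-$ with $c_i^+\in D_i$ and $c_{i+1}^-\in D_{i+1}$. Choose these edges so that they cover as few vertices as possible. Any other edge between covered vertices of $D_i$ and $D_{i+1}$ could replace $c_i^+c_{i+1}^-$ and save a vertex. Hence the covered vertices and the $a_i$ induce $T(m,X)$, where $X=\{i:c_i^-=c_i^+\}$.
\end{proof}

\begin{lemma}\label{lem:conn}
Let $G$ be a connected graph with a round order that has no realization. Then $G$ contains one of the following:
\begin{enumerate}
\item $K_{p,q}$ with $p,q$ coprime and $p/q\ge r$;
\item $K_{p,q+1}$ with $p,q$ coprime, $p\ge2q+2$, and $p/q\le r$;
\item $C_p\circ K_1$ with $p$ odd;
\item a folded path of weight $p-1$ with $p$ odd and $p\ge s$.
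\end{enumerate}
None of these graphs is $r$-circular, and hence neither is $G$.
\end{lemma}
\begin{proof}
The last sentence follows from Lemmas~\ref{lem:clique} and~\ref{lem:bad}. By Lemmas~\ref{lem:orbit} and~\ref{lem:real}, one of the first two cases holds unless $\rho(F)=q/p\ge1/r$ with $p=2q+1$. Assume the latter, so that $p\ge s$ and $p\ge3$. Take $P$ and the tight zigzag $(a_i)$ from Lemma~\ref{lem:dict}. If $G$ is bipartite, the strip $Q$ of Lemma~\ref{lem:comp} contains $p$ consecutive elements of the zigzag, and Lemma~\ref{lem:fold} gives the fourth case.

Otherwise $\Gamma(P)$ is connected and Lemma~\ref{lem:layers} applies. Suppose that each $D_i$ is completely joined to $D_{i+1}$. Choose $d_i\in D_i$ with $\gamma d_i=d_{i+p}$. Then the $a_i$ and $d_i$ project to an induced $C_p\circ K_1$.

It remains to treat the case where, after renumbering, some $u\in D_{-1}$ is comparable with some $u'\in D_0$. Since $u<a_0$ and $u'\not<a_0$, we have $u<u'$. Thus $\min D_{-1}<\max D_0$. Let
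\[
W=\{a_0,\dots,a_{p-1}\}\cup\{\max D_0\}\cup D_1\cup\dots\cup D_{p-2}\cup\{\min D_{p-1}\}.
\]
By Lemma~\ref{lem:layers}, $\Gamma(W)$ is connected, and $W$ is disjoint from its translates and has no edges to them. So $G$ contains $\Gamma(W)$, and Lemma~\ref{lem:fold} gives the fourth case.
\end{proof}

\subsection{Bipartite graphs}

A disconnected graph has many round orders, since its components can be rearranged and flipped. We now find a best one.

For a component $B$ of a finite strip, let $z(B)$ be the largest $z\ge0$ such that $B$ has zigzags with $z$ elements starting on each of the two sides. No zigzag of $B$ has more than $z(B)+1$ elements, and those with $z(B)+1$ elements all start on the same side. We call $B$ \emph{unbalanced} if such a zigzag exists, and \emph{balanced} otherwise. For a finite strip $Q$, let $z(Q)$ be the sum of $z(B)$ over its components, and put
\[
\sigma(Q)=\begin{cases}z(Q)+1&\text{if $z(Q)$ is even and some component is unbalanced,}\\ z(Q)&\text{otherwise.}\end{cases}
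\]

\begin{lemma}\label{lem:contains}
Let $Q$ be a non-empty finite strip and $\sigma=\sigma(Q)$. If $\sigma$ is even, then $\Gamma(Q)$ contains $\sigma K_2$. For every even $e$ with $0\le e<\sigma$, it contains a folded forest of weight $e$ with at least one folded path.
\end{lemma}
\begin{proof}
An unbalanced component $B$ contains a folded path of weight $z(B)$ by Lemma~\ref{lem:fold}. A balanced component has longest zigzags $a_1,\dots,a_z$ and $b_1,\dots,b_z$ that start on different sides. If $a_i<b_i$, then $a_1,\dots,a_i,b_i,\dots,b_z$ is a longer zigzag; the case $b_i<a_i$ is symmetric. So $a_i$ and $b_i$ are incomparable. It follows that $a_i<b_{i+1}$ and $b_i<a_{i+1}$, and the two zigzags induce $zK_2$.

Thus $\Gamma(Q)$ contains a folded forest of weight $z(Q)$, which has a folded path exactly when some component is unbalanced. Replacing a $K_2$ by $K_1$, or shortening a folded path of positive weight, lowers the weight by one and leaves a folded path. Both claims follow.
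\end{proof}

\begin{theorem}\label{thm:bip}
For a non-empty finite strip $Q$, the graph $\Gamma(Q)$ is $r$-circular if and only if $s>\sigma(Q)$.
\end{theorem}
\begin{proof}
Necessity follows from Lemmas~\ref{lem:clique}, \ref{lem:bad}, and~\ref{lem:contains}.

Suppose $s>\sigma=\sigma(Q)$. Let $B_1<\dots<B_c$ be the components, and put $t_i=z(B_1)+\dots+z(B_i)$. Exchange the sides within some components so that the longest zigzags of each unbalanced $B_i$ start on side $t_{i-1}$. We claim that a zigzag starting on side $1$ has at most $t_i$ elements in $B_1\cup\dots\cup B_i$. We use induction on $i$. If it has exactly $t_{i-1}$ elements below $B_i$, then its next element is on side $t_{i-1}+1$, so it has at most $z(B_i)$ elements in $B_i$. If it has fewer, we use that it has at most $z(B_i)+1$ elements in $B_i$. This proves the claim. Hence every zigzag has at most $z(Q)+1$ elements, and at most $z(Q)$ if all components are balanced. In particular, a zigzag with an odd number of elements has at most $\sigma$ elements.

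Stack copies of this strip, indexed by $\Z$, one above the other, exchanging the sides in every second copy. The result is a periodic strip with quotient $\Gamma(Q)$. Let $F$ be the corresponding round order. As $\Gamma(Q)$ is bipartite, it contains no $K_{p,q}$ with $p>2q$, so $\rho(F+1)>1/r$ by Lemma~\ref{lem:orbit}. Suppose that $\rho(F)=q/p\ge1/r$ in lowest terms. For the same reason, $p\le2q+2$.

If $p=2q+1$, then $p\ge s$, and Lemma~\ref{lem:dict} gives a zigzag with $p$ elements in one copy of the strip. So $s\le p\le\sigma$. If $p=2q+2$, then $q+1\ge s$ and $\Gamma(Q)$ contains $(q+1)K_2$. The edges of an induced matching are the components of a substrip, so they are linearly ordered. Thus a component $B$ includes at most $z(B)$ of them, and $s\le q+1\le\sigma$. Both cases are contradictions, and Lemma~\ref{lem:real} gives a realization.
\end{proof}

Every folded path is the graph of a \emph{natural strip}. List its vertices as in the defining path, with $c_i$ listed once, just before $a_i$, when $i\in X$. Put $u<w$ if $u$ is listed before $w$ and they are not adjacent. The only edges between non-consecutive vertices are the edges $c_ic_{i+1}^-$, and the vertex $a_i$ listed between their ends is adjacent to $c_i$. So this relation is transitive. The sides are the colour classes, with $a_i$ on side $i$.

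\begin{lemma}\label{lem:crit}
If $Q$ is the natural strip of a critical folded path of weight $m$, then $z(Q)\le m$, and $z(Q-v)\le m-1$ for every vertex $v$.
\end{lemma}
\begin{proof}
Note that $a_{i+1}$ is the least element of its side above $a_i$, and $a_i$ is the largest element of its side below $a_{i+1}$. Let $b_1,\dots,b_m$ be a zigzag starting on side $1$. Since $a_m$ is the last element of its side, descending induction gives $b_i\le a_i$. So $b_1\in\{c_0^+,a_1\}$. As $1\in X$, side $0$ begins with $a_0,c_1,a_2$, and $b_1$ is below neither $a_0$ nor $c_1$. Hence $b_2=a_2$, and then $b_i=a_i$ for all $i\ge2$. By symmetry, the zigzags with $m$ elements starting on side $1$ and on side $0$ have the forms
\[
b,a_2,\dots,a_m\quad\text{with } b\in\{c_0^+,a_1\},\qquad\qquad a_0,\dots,a_{m-2},b'\quad\text{with } b'\in\{a_{m-1},c_m^-\}.
\]
The first cannot be continued beyond $a_m$, so $z(Q)\le m$.

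Suppose that $z(Q-v)\ge m$. Concatenating zigzags of the components of $Q-v$, we obtain one zigzag of each form such that, for every $j$, their $j$-th elements lie in the same component. So $a_1,\dots,a_{m-1}$ lie in one component $B$. Since $m\ge3$, this component also includes $c_1$ and $c_{m-1}$, the only neighbours of $a_1$ and $a_{m-1}$. It then includes $b$ and $b'$, and therefore $a_0$ and $a_m$. But no proper subtree of a folded path includes all the $a_i$.
\end{proof}

\begin{lemma}\label{lem:bipmin}
The bipartite minimal obstructions that have a round order are exactly the members of $\F_r$ in rows {\rm(c)}, {\rm(d)}, and {\rm(e)}.
\end{lemma}
\begin{proof}
Let $e$ be the even integer with $e-1<s\le e+1$. The listed graphs are not $r$-circular by Lemmas~\ref{lem:clique} and~\ref{lem:bad}. They are graphs of finite strips, so they have round orders by the stacking construction above. By Lemma~\ref{lem:crit}, deleting a vertex from a critical forest of weight $e$ leaves a strip with $z\le e-1$, and thus with $\sigma\le e-1$. Deleting a vertex from $K_1+eK_2$ leaves $\sigma\le e$. So the listed graphs are minimal by Theorem~\ref{thm:bip}.

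Conversely, let $M$ be a bipartite minimal obstruction with a round order. By Lemma~\ref{lem:comp} and Theorem~\ref{thm:bip}, $M=\Gamma(Q)$ with $\sigma(Q)\ge s$. If $\sigma(Q)=e$, then $s\le e$ and $M$ contains $eK_2$. Otherwise $\sigma(Q)>e$, and $M$ contains a folded forest of weight $e$ with a folded path (Lemma~\ref{lem:contains}).

We reduce each non-critical $T(m,X)$ with $m\ge1$ in this forest without changing the total weight. If $1\notin X$, deleting $c_1^-$ leaves $K_2$ and a folded path of weight $m-1$. The case $m-1\notin X$ is symmetric. If $m=2$ and $X=\{1\}$, deleting $c_1$ leaves $K_1+2K_2$. At the end there is still a folded path, and each one is critical or $K_1$. So $M$ contains a graph from row (e) or $K_1+eK_2$, and the latter contains $eK_2$. In every case $M$ contains, and hence equals, a listed graph.
\end{proof}

\subsection{The minimal obstructions}

\begin{theorem}\label{thm:main}
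For every real $r>2$, the minimal obstructions of $r$-circular graphs are exactly the graphs in $\F_r$. In particular, a finite graph embeds into $\C_r$ if and only if it is $\F_r$-free.
\end{theorem}
\begin{proof}
Let $M$ be a minimal obstruction. If $M$ has no round order, it is one of the graphs of Theorem~\ref{thm:tucker}. If it has one and is bipartite, Lemma~\ref{lem:bipmin} applies. If it has one and is not bipartite, then it is connected by Lemma~\ref{lem:comp}. By Lemma~\ref{lem:conn}, it is then a circular clique as in the first two items (with $p\ge2q+3$ in the second), or an odd corona. None of these candidates is $r$-circular, so it remains to decide when they are minimal.

\medskip
\emph{Circular cliques.} Let $G$ be one of the two circular cliques, with its natural round order $F$. It is connected and vertex-transitive, so $G-v$ is connected and the choice of $v$ is immaterial. Restrict the enumeration to $G-v$, rounding $F$ down to the remaining indices. This gives a round order $F'$ with $\rho(F')\le\rho(F)$ and $\rho(F'+1)\ge\rho(F+1)$. Both new rotation numbers have denominators less than $p$. By Lemma~\ref{lem:conn}, $G$ is minimal if and only if $F'$ has a realization.

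For a fraction $a/b$ with $a<p$, put $u_j=\lfloor jp/a\rfloor$. These indices avoid some vertex, which we take as $v$, and $u_{j+b}-u_j$ is $bp/a$ rounded up or down.

Let $G=K_{p,q}$ with $r\le p/q$. Then $\rho(F')\le(q-1)/p<1/r$ and $1/\rho(F'+1)\le(p/q)^-$. So $F'$ has a realization if $r>(p/q)^-$. Conversely, for $a/b=(p/q)^-$ we have $u_{j+b}-u_j\ge q$. In a realization, the point with index $u_{j+b}$ is therefore more than $1$ beyond the point with index $u_j$. Adding $a$ such steps gives $br>a$. This proves row (a).

Let $G=K_{p,q+1}$ with $r\ge p/q$. Then $\rho(F'+1)\ge(q+1)/p>1/r$, and $\rho(F')\le1/(p/q)^+$. So $F'$ has a realization if $r<(p/q)^+$. Conversely, if $(p/q)^+=a/b$ is finite, then $u_{j+b}-u_j\le q$. Each step now has length less than $1$, and $br<a$. This proves row (b).

\medskip
\emph{Coronas.} Let $G=C_\ell\circ K_1$ with $\ell$ odd. If $s\ge\ell$, its cycle is not $r$-circular. If $s\le\ell-2$, it properly contains a folded path of weight $\ell-3$, which is not $r$-circular by Lemma~\ref{lem:bad}.

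Now let $\ell-2<s<\ell$. The graph $G$ is the quotient of the natural strip of a two-way infinite path with a leaf at each vertex. So $G$ and its induced subgraphs have round orders. Suppose that $G$ properly contains a minimal obstruction $M$. If $M$ is not bipartite, then by the first paragraph it is regular or a corona. This forces $M=C_\ell$, which is $r$-circular by Lemma~\ref{lem:clique}. So $M$ is in one of the rows (c)--(e) with $e=\ell-1$. But induced matchings of $G$ have at most $(\ell-1)/2$ edges, and the graphs in row (e) have at least $2e+2=|V(G)|$ vertices. This contradiction proves row (f).

\medskip
\emph{Tucker's graphs.} Order the vertices $1,\dots,n$ of $P_n$ by putting $i$ below $j$ when $j\ge i+2$. The steps of a zigzag are odd and at least $3$. Hence this strip has $z=\lfloor(n+1)/3\rfloor$, and it is unbalanced exactly when $n\equiv1\pmod3$. For even $\ell$ we get $\sigma(P_{\ell-1})=\lfloor(\ell+1)/3\rfloor$, and Theorem~\ref{thm:bip} gives row (g). For odd $\ell$ we get $\sigma(K_1+P_{\ell-1})=2\lfloor\ell/6\rfloor+1$, which together with Lemma~\ref{lem:clique} gives row (h).

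Next, suppose that $\overline G$ is a proper interval graph. Then $G$ has a round order with $F(n)=n$, so $\rho(F)=0$. For the orbit of $F+1$, choosing $o_j\le n<o_{j+1}$ gives $o_{j+q}\le n+1\le o_{j+1}$. So $q=1$ and the orbit is a clique. By Lemmas~\ref{lem:real} and~\ref{lem:clique}, $G$ is $r$-circular if and only if $r$ exceeds its clique number.

Deleting a vertex from $\overline{K_1+C_\ell}$ leaves either $K_{\ell,2}$, which is $r$-circular exactly when $\ell/2<r<\ell$, or $\overline{K_1+P_{\ell-1}}$, which has clique number $\lfloor\ell/2\rfloor+1$. This gives row (i). Deleting any vertex from the net leaves a proper interval graph with independence number $3$. This gives row (j).

Each $Y_i$ properly contains $K_1+2K_2$, so it can be minimal only if $s>3$, that is, $r<3$. In this range $Y_4$ is not minimal, as it contains $K_3$. The graphs $Y_1,Y_2,Y_3$ are minimal: their proper induced subgraphs are bipartite, have round orders, and are smaller than the graphs in rows (c)--(e), which have at least eight vertices. This gives row (k). Finally, $\overline{K_1+\mathrm{tent}}$ properly contains the net, so it is never minimal.
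\end{proof}

Some ingredients of this proof have earlier counterparts. The role of row (a) reflects the circular perfection of convex-round graphs, due to Bang-Jensen and Huang~\cite{BH}. The passage from $p/q$ to $(p/q)^-$ on deleting a vertex is familiar from circular colouring~\cite[Chapter~6]{HN}. The coronas in row (f) are the complements of Tucker's graphs $CI(\ell,(\ell-1)/2)$~\cite{Tucker}.

\section{Integer lengths and unit circular-arc graphs}

For $r=3$ we have $s=3$, and Table~\ref{tab} returns Theorem~\ref{thm:BG} through rows (a), (d), (g), and (h). The remaining integers are as follows.

\begin{corollary}\label{cor:int}
For $k\ge5$, the minimal obstructions of circular $K_k$-free graphs are the $2k-2$ graphs
\[
K_k,\quad K_1+K_3,\quad \mathrm{net},\quad \mathrm{tent},\quad \overline{C_\ell}\ \ (4\le\ell\le k),\quad \overline{K_1+C_\ell}\ \ (k<\ell\le 2k-3).
\]
For $k=4$ they are these six graphs and $K_1+C_5$.
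\end{corollary}
\begin{proof}
Here $1<s\le2$. If $q\ge2$, then the two integers next to $p/q$ are less than $p$, so $q=1$ in rows (a) and (b). These rows give $K_k$ and $\overline{C_5},\dots,\overline{C_k}$. Row (c) gives $\overline{C_4}$, and row (f) gives the net. Row (h) gives $K_1+K_3$, and also $K_1+C_5$ when $s>5/3$, that is, when $k=4$. Rows (i) and (j) give the remaining graphs, and the other rows are empty.
\end{proof}

Taking complements, a graph has a model by unit arcs with distinct end points on a circle of length $r$ if and only if it contains no complement of a member of $\F_r$. For $k\ge5$, the forbidden graphs are thus $kK_1$, the claw, the net, the tent, the cycles $C_4,\dots,C_k$, and $K_1+C_\ell$ for $k<\ell\le2k-3$.

Short circles behave differently. For $r=2+1/j$ with $j\ge2$, row (e) includes every critical $T(2j,X)$, and there are at least $2^{2j-4}$ of these up to isomorphism.

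\section{Extending Brandt's condition}

As observed in~\cite{BG}, a list of minimal obstructions yields a description of the circular chromatic number by edge additions.

\begin{corollary}\label{cor:brandt}
For a finite graph $G$ and a real $r>2$, the following are equivalent.
\begin{enumerate}
\item $\chi_c(G)<r$.
\item $G$ has a homomorphism to $\C_r$.
\item $G$ has an $\F_r$-free spanning supergraph.
\end{enumerate}
If $r=k$ is an integer, they are also equivalent to the following.
\begin{enumerate}\setcounter{enumi}{3}
\item $G$ is a subgraph of a finite maximal $K_k$-free graph that is $\F_k$-free.
\end{enumerate}
\end{corollary}
\begin{proof}
The first item says that the vertices can be placed on $\R/r\Z$ with adjacent vertices at distance greater than $1$. Such a placement can be perturbed to an injective homomorphism into $\C_r$. By Theorem~\ref{thm:main}, the first three items are therefore equivalent, and the fourth implies them.

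Suppose $\chi_c(G)<k$. Then $G$ has a homomorphism to $K_{km-1,m}$ for large $m$~\cite[Chapter~6]{HN}, and this graph is $k$-circular by Lemma~\ref{lem:clique}. Replacing its vertices by large independent sets gives a $k$-circular supergraph $G'$ of $G$. For $0\le j<m$, the vertices $j+m,\dots,j+(k-2)m$ of $K_{km-1,m}$ form a clique joined to both $0$ and $j$. So adding any edge to $G'$ creates a $K_k$.
\end{proof}

\section{Axiomatization}

A finite axiomatization of $\C_3$ is given in~\cite{BG}. We follow its idea of defining the separation relation from the edges. We then cut the circle into equal sectors and superimpose them, as is usual for dense local orders. See~\cite{Hodges} for the standard model theory used below.

For an integer $k\ge0$, let $I_k(x,y)$ say that $x\ne y$ and that $y$ lies in the clockwise open arc from $x+k$ to $x+k+1$.

\begin{lemma}\label{lem:def}
All the relations $I_k$ are first-order definable in $\C_r$ from three fixed parameters.
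\end{lemma}
\begin{proof}
Write $N(x)$ for the neighbourhood of $x$. The set $A(x,y)=N(x)\setminus N(y)$ consists of the vertices in the intersection of two open arcs of lengths $r-2$ and $2$. These cannot cover the circle, so their intersection is an arc or is empty. If $y=x+\eta$ with $0<\eta<\min\{1,r-2\}$, it is the arc from $x+1$ to $y+1$.

Hence there is an integer $K$, depending only on $r$, with the following property. For distinct vertices $u,u',w,w'$, the pair $w,w'$ does not separate $u$ from $u'$ if and only if there is a sequence of $K$ sets $A(x,y)$ avoiding $w$ and $w'$ in which the first includes $u$, the last includes $u'$, and consecutive sets intersect. So the separation relation is definable, and three parameters define the clockwise cyclic order.

Now $I_0(x,y)$ holds if and only if $x,y$ are distinct and non-adjacent and $x,y,w$ is a clockwise triple for some $w\in N(x)$. Since $r>2$, the relation $I_{k+1}(x,w)$ is defined by
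\[
x\neq w\ \wedge\ \neg I_k(x,w)\ \wedge\ \exists y\,\big(I_k(x,y)\wedge I_0(y,w)\big).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:ax}
The following are equivalent for a real $r>2$.
\begin{enumerate}
\item $r$ is rational.
\item $\F_r$ is finite.
\item $\C_r$ is $\omega$-categorical.
\item The first-order theory of $\C_r$ is finitely axiomatizable.
\end{enumerate}
In this case $\C_r$ does not depend on the chosen dense set, up to isomorphism, and a countable graph embeds into $\C_r$ if and only if it is $\F_r$-free.
\end{theorem}
\begin{proof}
Let $r=a/b$ in lowest terms. In rows (a) and (b) we have $p\le a$, and each of the other rows is finite for every $r$. So $\F_r$ is finite.

Rotate the circle so that $0$ is a vertex, and write each vertex as $(j+t)/b$ with $j\in\Z/a\Z$ and $0\le t<1$. Since $\Z+r\Z=\frac1b\Z$, distinct vertices have distinct values of $t$. Order the vertices by $t$ and colour them by $j$. We obtain a linear order with a least element, of colour $0$, and no largest element, in which each of the $a$ colours is dense. This description is a single sentence $\psi$, which has exactly one countable model by back-and-forth. Vertices $x<x'$ of colours $j,j'$ are adjacent if and only if
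\begin{equation}\label{eq:edge}
j'-j\in\{b,b+1,\dots,a-b-1\}\pmod a.
\end{equation}
In particular, $\C_r$ does not depend on the dense set.

Conversely, for $h\in\Z/a\Z$, let $R_h(x,x')$ say that $x'-x$ lies in the open arc from $h/b$ to $(h+1)/b$. Then $R_h=I_k\cap I_{k'}$, where $kb\equiv h$ and $k'b\equiv h+1-b$ modulo $a$. A vertex $x\neq0$ has colour $h$ exactly when $R_h(0,x)$ holds. For colours $j,j'$, we have $x<x'$ exactly when $R_{j'-j}(x,x')$ holds. By Lemma~\ref{lem:def}, the order and the colours are thus definable in $\C_r$ from four parameters. Consider the sentence stating that the edge relation is symmetric and irreflexive and that, for some four parameters, the defined order and colours satisfy $\psi$ and describe the edges by~\eqref{eq:edge}. Its only countable model is $\C_r$, which proves items 3 and 4.

A countable graph embeds into an $\omega$-categorical graph whenever all its finite induced subgraphs do~\cite[Lemma~4.1.7]{Book}. With Theorem~\ref{thm:main}, this proves the last claim.

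\medskip
Now let $r$ be irrational. For $n>r$, let $p/q$ be the least fraction above $r$ with numerator at most $n$. Then $(p/q)^-<r$, so $K_{p,q}\in\F_r$. These fractions converge to $r$, so $\F_r$ is infinite. For a fixed vertex $x$, the sets $\{y:I_k(x,y)\}$ are pairwise distinct and definable from four fixed parameters. By the Ryll-Nardzewski theorem, $\C_r$ is not $\omega$-categorical.

Finally, fix $m$. Choose $r'>r$ so close to $r$ that the integers $t$ with $|t|\le2^m$ are distinct and have the same cyclic order modulo $r$ and modulo $r'$. We show that Duplicator wins the Ehrenfeucht--Fra\"iss\'e game with $m$ rounds on $\C_r$ and $\C_{r'}$. She maintains the following when $k$ rounds remain: the points $x_i+t$, for chosen vertices $x_i$ and integers $|t|\le2^k$, have the same cyclic order on both circles. She answers a new vertex $x$ by a vertex in the corresponding gap between these points.

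To check the invariant for $|t|\le2^{k-1}$, consider a triple of points. If it has exactly one translate of $x$, shift it so that this point is $x$. If it has two, note that $x_i+t''$ lies in the arc $(x+t,x+t')$ exactly when $x$ lies in the arc $(x_i+t''-t',x_i+t''-t)$. If it has three, use the choice of $r'$. So the invariant is kept, and for $k=0$ it determines adjacency.

Thus $\C_r$ and $\C_{r'}$ satisfy the same sentences of quantifier rank at most $m$. They are not elementarily equivalent, because $K_{p,q}$ with $r<p/q<r'$ has a homomorphism to $\C_{r'}$ but not to $\C_r$. As $m$ was arbitrary, no sentence axiomatizes the theory of $\C_r$.
\end{proof}

Our results concern points in general position. Allowing distance exactly $1$ can enlarge the class when $r$ is rational, and we leave this variant open.

\begin{problem}
For rational $r>2$, find the minimal obstructions of the two graphs on all of $\R/r\Z$ in which adjacency means distance at least $1$, respectively distance greater than $1$.
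\end{problem}

\end{document}
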